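# Counting subgraphs of planar graphs: paths of odd length, limits, and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(n,H)$ be the maximum number of copies of $H$ in an $n$-vertex planar graph. We prove the conjecture of Ghosh, Győri, Martin, Paulos, Salia, Xiao and Zamora on paths of odd length, including its error term, for length five and for all sufficiently large lengths. We then show that every planar graph $H$ has an asymptotic formula $f(n,H)\sim c_Hn^{\alpha}$. Finally, we show that it is undecidable whether $c_H$ equals a given rational number, even for 3-connected $H$.

## 1. Introduction

The study of $f(n,H)$ began with Hakimi and Schmeichel [10] and Alon and Caro [1]. The best general result is due to Huynh, Joret and Wood [12]: for every nonempty planar graph $H$ there is an integer $\alpha(H)\ge1$ such that
$$f(n,H)=\Theta(n^{\alpha(H)}),\tag{1}$$
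and $\alpha(H)=1$ if $H$ is 3-connected. Much subsequent work has sought the leading constant. For cycles it is now known for every length [5, 9, 10, 11, 15, 16].

Let $P_k$ be the path on $k$ vertices. Grzesik, Győri, Paulos, Salia, Tompkins and Zamora [8] proved that $f(n,P_4)=7n^2-32n+27$ for $n\ge9$. Ghosh et al. [7] determined $f(n,P_5)$ asymptotically. They conjectured, for $\ell\ge2$, that $f(n,P_{2\ell+1})=4\ell(n/\ell)^{\ell+1}+O(n^\ell)$ and that
$$f(n,P_{2\ell+2})=8\ell(\ell+1)\Big(\frac n\ell\Big)^{\ell+1}+O(n^\ell).\tag{2}$$
Following work of Cox and Martin [5] and Cohen Antonir and Shapira [4], Liu and Wu [14] recently proved the first conjecture. To our knowledge, no case of (2) was known, even with error $o(n^{\ell+1})$.

**Theorem 1.** There is an $\ell_0$ such that (2) holds for all $\ell\ge\ell_0$. It also holds for $\ell=2$, so $f(n,P_6)=6n^3+O(n^2)$.

The leading constant is therefore known for all but finitely many paths. We do not compute $\ell_0$, and the cases $3\le\ell<\ell_0$ remain open.

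Our other two theorems concern arbitrary $H$. The leading constant always exists, but no algorithm determines it exactly.

**Theorem 2.** For every nonempty planar graph $H$, the limit $c_H=\lim_{n\to\infty}f(n,H)/n^{\alpha(H)}$ exists.

**Theorem 3.** No algorithm decides, given a 3-connected planar graph $H$ and a rational number $r$, whether $f(n,H)=(r+o(1))n$.

Undecidability is known for limits of sparse graphs (Csóka [6], also using Wang tiles) and for hypergraph Turán densities (Li and Liu [13]). In Theorem 3 a single graph is counted, and the only constraint on the host is planarity.

Sections 2 and 3 prove Theorem 1. Sections 4 and 5 prove Theorems 2 and 3 and have their own notation. We use freely that a planar graph has no $K_{3,3}$ minor and has an orientation with all outdegrees at most 3.

## 2. Reducing Theorem 1 to a weighted inequality

Fix $\ell\ge2$ and put $m=\ell+1$. The lower bound in (2) is from [7]. Take $\ell$ vertices in cyclic order, and join each consecutive pair to all vertices of a new path on $n/\ell+O(1)$ vertices. For $\ell=2$, join two vertices to a single path.

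For the upper bound we use weighted graphs, following Cox and Martin [5]. A *weighting* of a finite set $V$ assigns $\mu(e)\ge0$ to each unordered pair and each loop $e$. Let $W$ be the total weight and let $d(u)=2\mu(uu)+\sum_{v\ne u}\mu(uv)$, so that $\sum_u d(u)=2W$.

Let $A$ be a planar graph on $V$. Summing over sequences of distinct vertices, define
$$\rho_k=\sum_{x_1,\dots,x_k}d(x_1)d(x_k)\prod_{i<k}\mu(x_ix_{i+1}),\qquad \sigma=\sum_{x_1,\dots,x_m}d(x_1)\prod_{i<m}\mu(x_ix_{i+1}),$$
$$\tau=\sum_{k=1}^{\ell}\ \sum_{\substack{x_1,\dots,x_m\\ x_kx_{k+1}\in E(A)}}d(x_1)d(x_m)\prod_{i<m,\ i\ne k}\mu(x_ix_{i+1}),\qquad F=2m\rho_\ell+2\sigma+\tau .$$

**Proposition 4.** If $\ell=2$ or $\ell$ is sufficiently large, then for every weighting and every planar $A$,
$$F\le16m\ell\,(W/\ell)^m.\tag{3}$$

**Proposition 5.** For each $\ell\ge2$, if (3) holds for every weighting and every planar $A$, then (2) holds.

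These two propositions give Theorem 1. The term $\tau$ has no counterpart for paths of even length. It can be a constant fraction of the right side of (3), and it is the main difficulty.

### Proof of Proposition 5

Let $G$ be a triangulation of the sphere with $n\ge4$ vertices. Let $\varepsilon=\varepsilon(\ell)>0$ be small. Implicit constants in this proof may depend on $\ell$ and $\varepsilon$.

**Hubs.** Start with the at most $6/\varepsilon$ vertices of degree at least $\varepsilon n$. Repeatedly add any vertex with at least four neighbours in the current set. After $j$ additions, planarity gives $4j\le3(6/\varepsilon+j)$. The process therefore ends with a set $B$ of $O(1)$ *hubs*.

Put $S=V(G)\setminus B$. For $x\in S$ let $\beta(x)=|N(x)\cap B|\le3$. Let $s_i$ be the number of vertices with $\beta(x)=i$. Put $R=\{x\in S:\beta(x)\le1\}$ and $s=|R|=s_0+s_1$. Since $G$ has no $K_{3,3}$, we have $s_3=O(1)$.

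For distinct hubs $u,v$, let $S_{uv}=\{x\in S:N(x)\cap B=\{u,v\}\}$. An edge of $G[S]$ is *regular* if both ends lie in the same $S_{uv}$, and *irregular* otherwise. Each vertex meets at most two regular edges. Let $I$ be the number of irregular edges.

**Pockets.** If $|S_{uv}|\ge3$, the paths $uxv$ with $x\in S_{uv}$ cut the sphere into quadrilaterals. Call such a quadrilateral a *pocket* if its interior contains no hub. All vertices inside a pocket lie in $R$. No boundary edge of one pocket can lie inside another, so distinct pockets have disjoint interiors.

Let $Y$ consist of the vertices of $S\setminus R$ that do not lie between two pockets. Then $|Y|=O(1)$. Every irregular edge at a vertex of $S\setminus(R\cup Y)$ goes to a vertex inside a pocket. This has two consequences.

* Only $O(1)$ irregular edges have no end in $R$.
* A vertex of $R$ outside all pockets has all its neighbours in $R\cup B\cup Y$. With $O(1)$ exceptions, it has at most two neighbours in $B\cup Y$, since there is no $K_{3,3}$.

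If a pocket has $k\ge1$ interior vertices, at most $3k+1$ edges meet them, and at most 3 do if $k=1$. Thus at most $7k/2$ edges meet them. The set $R'$ of remaining vertices of $R$ meets at most $3|R'|+O(1)$ edges. Hence
$$I\le\tfrac72s-s_1+O(1).$$

For $x\in R$, consider the sum of $\beta(y)-1$ over its neighbours $y\in S\setminus R$. With $O(1)$ exceptions, each contributing $O(1)$, this sum is at most 2 if $\beta(x)=1$ and at most 4 if $\beta(x)=0$. Therefore
$$\sum_{xy\text{ irregular}}(\beta(x)+\beta(y))\le2I+2s_1+4s_0+O(1)\le7s_1+11s_0+O(1).\tag{4}$$

**The weighting.** For distinct hubs $u,v$, define the following numbers.

* $p_u$ and $r_u$ count the neighbours of $u$ in $S$ and in $R$, respectively.
* $a_{uv}$ counts the common neighbours of $u$ and $v$ in $S$.
* $q_u$ and $b_{uv}$ count the paths $uxy$ and $uxyv$, respectively, with $xy$ irregular.

Put $\gamma_u=q_u-2r_u$. This is nonnegative because $G$ has minimum degree at least 3. There are at most $2p_u+\gamma_u$ paths $uxy$ with $x,y\in S$, and at most $2a_{uv}+b_{uv}$ paths $uxyv$ with $x,y\in S$.

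A path $uxy$ counted by $q_u$ extends to another hub in at most one way if $y\in R$ or if $x$ lies inside a pocket. There are at most $r_u+O(1)$ other such paths, and each has at most three extensions. Thus
$$\sum_vb_{uv}\le\gamma_u+4r_u+O(1).$$
Also $\sum_va_{uv}=p_u-r_u+O(1)$.

Set $\mu(uv)=a_{uv}+b_{uv}/(2m)$. By the last two estimates, for a sufficiently large constant $C$ we can choose nonnegative loop weights so that
$$d(u)=p_u+\frac{\gamma_u}{2m}+C .$$
The left side of (4) equals $\sum_u q_u$, and $\sum_u r_u=s_1$. Since $m\ge3$,
$$2W\le(2n-s_1-2s_0)+\frac{5s_1+11s_0}{6}+O(1)=2n-\frac s6+O(1).\tag{5}$$
Take $V=B$ and $A=G[B]$.

**Counting paths.** We count directed paths $z_1\dots z_{2m}$. Call the $m$ edges $z_{2i-1}z_{2i}$ *odd* and the others *even*. The odd edges determine the path. Hence only $O(n^\ell)$ paths have an odd edge inside $B$.

At most $2m(6n)^{m-2}\sum_{xy\in E(G[S])}\deg x\deg y$ paths have an even edge inside $S$. If $x\in S$ meets $i(x)$ irregular edges, then $\deg x\le\min(5+i(x),\varepsilon n)$. Orienting $G[S]$ with outdegrees at most 3 gives
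$$\sum_{x\to y}\deg x\deg y\le5\sum_{y\in S}(\deg y)^2+6\varepsilon nI\le150n+16\varepsilon nI.$$
These paths therefore number at most $C_\ell\,\varepsilon sn^\ell+O(n^\ell)$, where $C_\ell$ does not depend on $\varepsilon$.

Along every remaining path, the pattern of membership in $S$ and $B$ is
$$(SB)^i(BS)^{m-i}\qquad\text{or}\qquad(SB)^i(SS)(BS)^{\ell-i}.$$
The first kind contributes at most $2\sigma+\tau$, where the cases $i=0,m$ account for $2\sigma$.

For the second kind, fix the hubs $u_1,\dots,u_\ell$ in order, and put
$$(y_j)=(p_{u_1},a_{u_1u_2},\dots,a_{u_{\ell-1}u_\ell},p_{u_\ell}),\qquad (y'_j)=(\gamma_{u_1},b_{u_1u_2},\dots,b_{u_{\ell-1}u_\ell},\gamma_{u_\ell}).$$
The number of paths with these hubs is at most
$$\sum_{j=1}^m(2y_j+y_j')\prod_{i\ne j}y_i\le2m\prod_{j=1}^m\Big(y_j+\frac{y'_j}{2m}\Big).$$
So the second kind contributes at most $2m\rho_\ell$.

By (3) and (5), the number of directed paths is at most
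$$16m\ell^{-\ell}\big(n^m-sn^\ell/12\big)+C_\ell\,\varepsilon sn^\ell+O(n^\ell).$$
For small $\varepsilon$, the terms involving $s$ have nonpositive sum. Dividing by two proves (2). ∎

## 3. Proof of Proposition 4

### 3.1 The case $\ell=2$

By homogeneity take $W=1$. Let $\lambda$ be the total weight of the loops. For a pair $uv$, write $z=\mu(uv)$ and $t=d(u)+d(v)$. Then $t\le2$ and $t\le1+z+\lambda$. Summing over unordered pairs,
$$6\rho_2\le\sum3zt^2,\qquad2\sigma\le\sum z(t^2-2zt),\qquad\tau\le\sum2zt(2-t).$$
Hence $F\le\sum2zt(t-z+2)\le4(1-\lambda)(3+\lambda)\le12$, as required.

### 3.2 Exploring paths

The *weight* of a path, or of a pair of disjoint paths, is the product of its edge weights. Paths are directed and may consist of one vertex. For a sequence of distinct vertices $x_1,\dots,x_N$, put
$$r_i(y)=\sum_{z\notin\{x_1,\dots,x_i,y\}}\mu(yz),\qquad D_i=r_{i-1}(x_i).$$
Let $U$ be the total weight of the pairs disjoint from the sequence. Then $\sum_i D_i+U\le W$. We regard a pair of paths $(P,Q)$ as the sequence listing $P$ and then $Q$.

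The following is a variant of the rooted path bound in [4].

**Lemma 6.** Let $\mathcal S$ be one of the following:

* a family of $t$-edge paths with a prescribed first vertex;
* a family of pairs $(P,Q)$ of disjoint paths, with $t$ edges in total and prescribed first vertices, in which either the length or the last vertex of $P$ is prescribed.

If $U\ge U_0$ for every member, then $\mathcal S$ has total weight at most $e^{W-t-U_0}$.

*Proof.* Grow the sequence at random, stepping from $x_i$ to an unlisted vertex $y$ with probability $\mu(x_iy)/D_i$. Move to the first vertex of $Q$ when the prescribed rule says that $P$ is complete. A member of positive weight is produced with probability equal to its weight divided by $\prod D_i$, where the product is over its $t$ steps. These probabilities sum to at most 1. Finally, $\prod D_i\le\prod e^{D_i-1}\le e^{W-U_0-t}$. ∎

From now on $W=\ell\ge3$. Put $\phi(x)=xe^{1-x}$, so that $\phi\le1$. The *random walk* chooses $x_1$ with probability $d(x_1)/(2\ell)$ and then steps as above until some $D_i$ is zero. All later $D_i$ are set to zero.

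Liu and Wu [14] proved $\rho_\ell\le8\ell$ by symmetrizing the two end factors. The same device controls all the longer paths at once.

**Lemma 7.** We have $\sum_{k\ge\ell}\rho_k\le8\ell$. Moreover, with $U$ referring to $x_1,\dots,x_{\ell-1}$,
$$\rho_\ell\le8\ell\ \mathbb E\Big[e^{-U}\prod_{i=2}^{\ell-1}\phi(D_i)\Big].\tag{6}$$

*Proof.* The inequality $d(x_1)d(x_k)\le\frac12(d(x_1)^2+d(x_k)^2)$ and reversal of paths give
$$\rho_k\le2\ell\,\mathbb E[d(x_1)D_1\cdots D_{k-1}].$$
Let $\omega=D_1+\mu(x_1x_1)$. Then $d(x_1)D_1\le\omega^2$ and $\omega+D_2+\dots+D_{\ell-1}+U\le\ell$. Consequently
$$d(x_1)D_1\cdots D_{\ell-1}\le4e^{-U}\phi(\omega/2)^2\prod_{i=2}^{\ell-1}\phi(D_i).$$
This proves (6). The first assertion follows because $1+D_\ell+D_\ell D_{\ell+1}+\cdots\le\prod_{i\ge\ell}(1+D_i)\le e^U$. ∎

### 3.3 Large $\ell$

Suppose that (3) fails for arbitrarily large $\ell$. For each such $\ell$, fix $V$ and $A$ from a counterexample, and choose $\mu$ maximizing $F$ subject to $W=\ell$. Thus $F>16m\ell$. Asymptotic notation now refers to $\ell\to\infty$, uniformly in all other data.

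We will show that at most $\ell$ vertices have positive degree $d$. Then $\sigma=\tau=0$, and Lemma 7 gives the contradiction $F\le16m\ell$.

The function $F$ is a homogeneous polynomial of degree $m$ in the weights, with nonnegative coefficients. By Lagrange multipliers and Euler's identity,
$$\frac{\partial F}{\partial\mu(e)}=\frac m\ell F\qquad\text{whenever }\mu(e)>0.\tag{7}$$
Each monomial of $F$, viewed as a multigraph, has maximum degree at most 4. Multiply (7) by $\mu(e)$ and sum over all $e$ at a vertex $v$, counting the loop twice. This gives $d(v)\le4$. Also $\sigma=O(\ell)$ by Lemma 6.

**Step 1. There is a union $J$ of at most two disjoint paths, with $\ell-1$ edges in total, such that**
$$\sum_e|\mu(e)-\mathbf 1_J(e)|=O(\sqrt\ell\log\ell).\tag{8}$$

Among the families in Lemma 6 with $t=\ell-1$ and prescribed lengths, take one of maximum total weight $M$. Then $\rho_\ell\le8\ell M$ and $\tau\le\ell(2\ell)^2M$. Hence $M=\Omega(1/\ell)$.

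We explore this family with perturbed probabilities. Put $\kappa=\ell^{-1/2}$ and
$$g(r)=-r\max(2-r,0)^3,\qquad h(r,z)=\int_0^1g'(r+sz)\,ds .$$
For nonnegative arguments, both functions are bounded and Lipschitz. We have $-8r\le g(r)\le0$ and $g(1)=-1$. For $0\le z\le1$ we have $g(1+z)\ge-(1-z)^2$, and so
$$h(1,z)\ge2-z\qquad(0\le z\le1).\tag{9}$$

Define
$$\theta_i(y)=1+\kappa h\big(r_i(y),\mu(x_iy)\big),\qquad \widetilde D_i=\sum_{y\notin\{x_1,\dots,x_i\}}\mu(x_iy)\theta_i(y)=D_i+O(\kappa).$$
Use the transition probabilities $\mu(x_iy)\theta_i(y)/\widetilde D_i$. As in Lemma 6, some member $x_1,\dots,x_N$ of positive weight satisfies
$$M\le\prod_{i\in\mathcal I}\frac{\widetilde D_i}{\theta_i(x_{i+1})}.\tag{10}$$
Here $N\in\{\ell,\ell+1\}$, and $\mathcal I$ indexes the $\ell-1$ edges $x_ix_{i+1}$ of this member. Let $J$ be the union of its paths, and put
$$z_i=\mu(x_ix_{i+1}),\qquad E=\sum_{i\le N}|D_i-1|,\qquad\Sigma=\sum_{i\in\mathcal I}(\widetilde D_i-1)^2.$$

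Since $r_{i-1}(y)=r_i(y)+\mu(x_iy)$,
$$\widetilde D_i=D_i+\kappa\sum_{y\notin\{x_1,\dots,x_i\}}\big(g(r_{i-1}(y))-g(r_i(y))\big).$$
Sum this over $i\le N$. The terms with $y=x_j$ telescope to at most $-g(D_j)$. Those for an unlisted $y$ telescope to at most $8r_N(y)$. Thus, for large $\ell$,
$$\sum_{i\le N}\widetilde D_i\le\ell-U+16\kappa U-\kappa\sum_{j\le N}g(D_j)\le\ell+\kappa N+O(\kappa E).$$

For $i\in\mathcal I$ we have $r_i(x_{i+1})=D_{i+1}$ and $z_i\le D_i$. Applying (9) at $\min(z_i,1)$ gives
$$\log\theta_i(x_{i+1})\ge\kappa\big(1+|1-z_i|\big)-O\big(\kappa|D_i-1|+\kappa|D_{i+1}-1|+\kappa^2\big).$$
There is an absolute $c>0$ with $\log x\le x-1-c(x-1)^2$ on $(0,5]$. Substituting these estimates into (10),
$$\log M\le-c\Sigma-\kappa\sum_{i\in\mathcal I}|1-z_i|+O(\kappa E+1).$$
By Cauchy–Schwarz, $\kappa E\le\sqrt\Sigma+O(1)$. Since $M=\Omega(1/\ell)$, it follows that $\sum_{i\in\mathcal I}|1-z_i|=O(\sqrt\ell\log\ell)$. Together with $W=\ell$, this proves (8).

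**Step 2. Most pairs of paths can be joined along $J$.**

Put $K=\lceil\ell^{1/10}\rceil$ and $\delta=\ell^{-1/5}$. Call a vertex $a$ *deep* if it is the middle vertex of a $2K$-edge path $J_a\subseteq J$, and the sum of $|\mu(e)-\mathbf 1_J(e)|$ over all $e$ meeting $J_a$ is at most $\delta$.

Each $e$ meets only $O(K)$ subpaths of $J$ of this length. By (8), only $o(\ell)$ vertices of $J$ fail to be deep, and
$$\sum_{a\text{ not deep}}d(a)=o(\ell).\tag{11}$$

For $a\ne b$ and $t\in\{\ell-2,\ell-1\}$, consider the pairs $(P,Q)$ of disjoint paths starting at $a$ and $b$, with $t$ edges in total. Their total weight $Z_t(a,b)$ is $O(\ell)$ by Lemma 6. If $a$ is deep, call such a pair *bridged* if $b\in J_a$ and no interior vertex of the $a$–$b$ segment of $J_a$ lies in $P\cup Q$.

*Claim. If $a$ is deep, the pairs that are not bridged have total weight $o(\ell)$.*

We discard three classes of pairs, using Lemma 6 each time.

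1. Pairs using an edge outside $J$ that meets $J_a$. Multiplying the weights of all such edges by $1/\delta$ increases $W$ by at most 1. So these pairs have original weight $O(\delta\ell)$.
2. Pairs with $U\ge K-2$. These have weight $O(\ell e^{-K})$.
3. Pairs in which the last vertex of $P$ or of $Q$ lies in $J_a$. Prescribing that vertex shows that these have weight $O(K)$.

In a remaining pair, $P$ starts with an edge of $J_a$. Walk from $a$ along $J_a$ in the opposite direction. We must meet another vertex of $P\cup Q$, since otherwise $U\ge K-1-\delta$. Let $y$ be the first one.

The edge by which we reach $y$ is unused, and every used edge at $y$ belongs to $J$. Hence $y$ is an end of $P$ or $Q$. It is neither $a$ nor a last vertex, so $y=b$. This proves the claim.

A given vertex $x$ lies in $J_v$ for only $O(K)$ deep vertices $v$. The claim and (11) therefore give
$$\sum_{v\ne x}d(v)Z_t(v,x)=o(\ell^2)\qquad\text{for every }x.\tag{12}$$

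**Step 3. We have $\rho_\ell\ge(8-o(1))\ell$.**

Orient $A$ with outdegrees at most 3. Each term of $\tau$ corresponds to an arc $a\to b$ and a pair counted by $Z_{\ell-1}(a,b)$, with factors $d\le4$ at the two last vertices. Each arc and pair occurs twice.

The terms belonging to one arc sum to $O(\ell d(a))$. Indeed, if the path from $a$ has one vertex, then $d(a)$ is a factor. Otherwise, sum over its first edge and use $Z_{\ell-2}=O(\ell)$.

By (11), arcs whose tails are not deep contribute $o(\ell^2)$. There are $O(\ell)$ other arcs. By the claim, their pairs that are not bridged also contribute $o(\ell^2)$.

In each remaining term $(x_1,\dots,x_m;k)$, insert the segment of $J_a$ between $x_k$ and $x_{k+1}$. This gives a path on more than $\ell$ vertices with the same ends, and multiplies the weight by at least $1-\delta$. The new path and $k$ determine the original term. By Lemma 7,
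$$\tau\le\frac{\ell}{1-\delta}\sum_{j>\ell}\rho_j+o(\ell^2)\le\ell(8\ell-\rho_\ell)+o(\ell^2).$$
Thus $16\ell^2<F\le\ell\rho_\ell+8\ell^2+o(\ell^2)$, as required.

**Step 4. All loops have weight zero, and $d(w)>0$ implies $d(w)\ge1$.**

Let $F'_x$ be the derivative of the defining expression for $F$ with respect to $d(x)$, treating the degrees as independent variables. The terms $2m\rho_\ell+2\sigma$ contribute $O(\ell)$ to $F'_x$, by Lemma 6. The term $\tau$ contributes at most $2\sum_vd(v)Z_{\ell-1}(v,x)$. So $F'_x=o(F)$ by (12). Since $\partial F/\partial\mu(xx)=2F'_x$, equation (7) shows that all loops have weight zero.

We next use a vertex deletion argument in the style of [5]. Fix $w$ with $d(w)>0$. Let $F_j$ be the sum of the monomials of $F$ having exactly $j$ factors at $w$.

Consider a monomial of $F_1$, with its single factor $\mu(wx)$. Those in which this factor comes from expanding $d(w)$ or $d(x)$ contribute at most $\sum_x\mu(wx)(F'_w+F'_x)$. Otherwise, either $w=x_m$ in a term of $\sigma$, or $w\in\{x_k,x_{k+1}\}$ in a term of $\tau$. Deleting $w$ shows that these monomials contribute
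$$O\Big(\sum_x\mu(wx)\Big[1+\sum_{v\ne x}d(v)Z_{\ell-2}(v,x)\Big]\Big).$$
By (12), $F_1=o(d(w)F)$.

Setting all weights at $w$ to zero and rescaling gives $F_0\le(1-d(w)/\ell)^mF\le e^{-d(w)}F$, by maximality. By (7),
$$2(F-F_0)\le F_1+\sum_jjF_j=F_1+\frac m\ell d(w)F.$$
Thus $1-e^{-d(w)}\le(\frac12+o(1))d(w)$. Since $(1-e^{-x})/x\ge1-1/e>\frac12$ on $(0,1]$, we get $d(w)\ge1$.

**Step 5. At most $\ell$ vertices have positive degree.**

By Step 3 and (6), with probability $1-o(1)$ the random walk satisfies
$$U\le0.05,\qquad|D_i-1|\le0.1\quad(2\le i\le\ell-1).\tag{13}$$
For $i\le\ell-2$, call a possible step from $x_i$ to $y$ *fatal* if $r_i(y)<0.9$. Taking a fatal step violates (13).

Let $H_i$ be the total weight of the fatal steps available at time $i$. The conditional probability of taking one is at least $H_i/4$. So the sum of the $H_i$, up to and including the first fatal step if there is one, has expectation $o(1)$. Some outcome therefore satisfies both (13) and $\sum_{i\le\ell-2}H_i\le0.1$. Fix such an outcome.

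Let $y\notin\{x_1,\dots,x_{\ell-2}\}$ have positive degree. Then $r_0(y)\ge1$ by Step 4. Every decrease of $r_i(y)$ that ends below $0.9$ is counted in some $H_i$. Hence $r_{\ell-2}(y)\ge0.8$.

The sum of $r_{\ell-2}(y)$ over all such $y$ is $2(D_{\ell-1}+U)\le2.3$. There are therefore at most two such vertices. This gives the desired contradiction and proves Proposition 4 and Theorem 1. ∎

## 4. The limit exists

The idea is to cut an extremal graph into small pieces that can all be duplicated without losing planarity. We first record a standard consequence of Baker's layering method [2]. The weight of a vertex set is the sum of its vertex weights.

**Lemma 8.** For all $M,\delta,\eta>0$ there is an $\varepsilon>0$ with the following property. Suppose a planar graph has vertex weights in $[0,\varepsilon]$ with total at most $M$. Then one can delete vertices of total weight at most $\delta$ so that every remaining component has weight at most $\eta$.

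*Proof.* Let $k=\lceil2M/\delta\rceil$. In each component, delete the lightest residue class modulo $k$ of breadth-first layers. This costs at most $\delta/2$. A planar graph of radius $r$ has treewidth at most $3r+1$ [17]. Contracting the earlier layers shows that each remaining component has a tree decomposition with bags of size at most $3k$.

Root these decompositions. Repeatedly choose a lowest bag whose subtree carries weight more than $\eta$, delete that bag, and set aside the other vertices of its subtree. All resulting components have weight at most $\eta$. At most $M/\eta$ bags are deleted, at cost at most $3k\varepsilon M/\eta$. This is at most $\delta/2$ for small $\varepsilon$. ∎

*Proof of Theorem 2.* Write $f(n)=f(n,H)$, $\alpha=\alpha(H)$ and $M=|V(H)|+1$. By (1), $f(n)\le Cn^\alpha$ for a constant $C$ and all $n$.

Fix $\delta\in(0,1)$. Put $\varepsilon_0=1$ and $\eta_j=\delta\,2^{-1-M/\varepsilon_j}$. Choose $\varepsilon_{j+1}<\varepsilon_j$ by applying Lemma 8 to $M,\delta,\eta_j$.

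Let $n$ be large in terms of $H$ and $\delta$, and let $G$ attain $f(n)$. Give each vertex weight $1/n$ plus the fraction of copies of $H$ containing it. The total weight is $M$. So for some $j\le M/\delta$, the vertices with weights in $(\varepsilon_{j+1},\varepsilon_j]$ have total weight at most $\delta$. Delete them.

Let $B$ be the set of vertices of weight greater than $\varepsilon_j$. Then $|B|\le M/\varepsilon_j\le\delta n$. Apply Lemma 8 to the remaining graph outside $B$, and call the resulting components *pieces*. Each piece has weight at most $\eta_j$, and hence at most $\delta n$ vertices.

For each $X\subseteq B$, delete two pieces whose neighbourhood in $B$ is exactly $X$, or all such pieces if there are fewer than two. This costs at most $\delta$. The resulting graph $G'$ contains at least $(1-3\delta)f(n)$ copies of $H$.

Every surviving piece has at most two neighbours in $B$, since otherwise $G$ has a $K_{3,3}$ minor. For every surviving piece with two such neighbours, add an edge between them. The result is a minor of $G$, obtained by contracting deleted pieces, so it is planar.

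Gluing planar graphs along cliques of size at most two preserves planarity. We may therefore replace every piece of $G'$ by $k$ copies with the same attachments. This gives a planar graph with at most $kn$ vertices. Each copy of $H$ that meets at least $\alpha$ pieces yields at least $k^\alpha$ copies, and all the resulting copies are distinct.

It remains to bound the copies meeting fewer than $\alpha$ pieces. Partition the pieces into at most $2/\delta$ groups, each with at most $2\delta n$ vertices. Each such copy lies in the union of $B$ and at most $\alpha-1$ groups. Their number is thus at most
$$(2/\delta)^{\alpha-1}\,C(2\alpha\delta n)^\alpha=O_H(\delta)n^\alpha .$$

It follows that, for every $k\ge1$,
$$\frac{f(kn)}{(kn)^\alpha}\ge\frac{f(n)}{n^\alpha}-O_H(\delta).$$
Since $f$ is nondecreasing, $\liminf f(n)/n^\alpha\ge\limsup f(n)/n^\alpha-O_H(\delta)$. Let $\delta\to0$. ∎

## 5. Undecidability

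A Wang tile is a unit square with coloured sides. Berger [3] proved that it is undecidable whether translates of the tiles in a given finite set can tile the square grid with matching colours. Theorem 3 therefore follows from the next statement.

**Proposition 9.** From a nonempty finite set of Wang tiles one can compute a 3-connected planar graph $H$ and a rational $r$ such that $c_H\le r$, with equality if and only if the set tiles the plane.

The graph $H$ will be a large decorated patch of a rigid lattice. Overlapping copies must be translates of each other. The decorations forbid certain translations, and small shifts in the permitted ones encode the tiles.

### 5.1 The construction

Replace each tile by nine versions whose colours also enforce a position modulo 3 in both coordinates. This does not affect whether a tiling exists. In any tiling, tiles at $\ell_\infty$-distance 1 or 2 are now different.

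Number the tiles $1,2,\dots$, and put
$$a_t=4^t,\qquad a=\max_ta_t,\qquad L=120a,\qquad\Omega=\mathbb Z^2\cap\big([-\tfrac52L,\tfrac52L]\times[-2,2]\big).$$
Call a vector *allowed* if it has the form $(Li+a_{t'}-a_t,\ j)$, where

* $|i|,|j|\le2$, $(i,j)\ne(0,0)$ and $t\ne t'$;
* if $|i|+|j|=1$, then tile $t'$ matches tile $t$ when placed at displacement $(i,j)$ from it.

Let $D$ be the set of nonzero vectors of $\Omega$ that are not allowed. Then $D=-D$. Put $k=|D|$, noting that $k\ge3$.

Divide the plane into square *cells*, indexed by $\mathbb Z^2$, and triangulate each in the same way.

1. Let its corners and side midpoints form a cycle $z_1\dots z_8$, with $z_1$ the lower left corner.
2. Inside, put a cycle $p_1\dots p_8$ and a centre $c$. Join $p_i$ to $z_i$, $z_{i+1}$ and $c$, with indices modulo 8.
3. Subdivide $cp_1$ by $k$ vertices, each joined to $p_8$ and $p_2$.
4. Subdivide $cp_3$ by $2k$ vertices, each joined to $p_2$ and $p_4$.

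The resulting periodic triangulation has $\nu=12+3k$ vertices and $2\nu$ faces per cell. Every triangle is a face. Up to translation, $p_2z_2z_3$ is the only face whose vertices have degrees $5+3k$, $6$ and $12$. We call it the *marker* of its cell.

Let $\Pi$ be the union of the cells $x$ with $\|x\|_\infty\le100\nu L$. Its outer cycle has no chord, and no inner vertex has two nonconsecutive outer neighbours. It follows that $\Pi$ is 4-connected. To see this, add a vertex adjacent to the whole outer cycle, and use the fact that every minimal vertex cut of a triangulation induces a cycle.

Choose distinct faces $\Delta_g$ of cell 0, one for each $g\in D$. For each $g$, glue an octahedron along a face into $\Delta_g$, and an icosahedron along a face into its translate $\Delta_g+g$. These are the *decorations*, and together they add $12k$ vertices. The resulting graph $H$ is planar and 3-connected. Set
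$$r=\frac1{\nu L+12k}.$$

Suppose that a tiling exists, with tile $t(i,j)$ at position $(i,j)$. Take the translates of $H$ by
$$(Li+a_{t(i,j)},\ j),\qquad1\le i,j\le N.$$
No two of these vectors differ by an element of $D$, so no face receives two decorations. The union is planar and has at most $N^2/r+O(N)$ vertices. Hence $c_H\ge r$.

### 5.2 Rigidity

For the upper bound, let $G$ be any triangulation of the sphere with $n$ vertices. Cut $G$ along all separating triangles. This gives a tree of *blocks*, each a triangulation in which every triangle is a face. A triangle belongs to one block or to two adjacent blocks, and
$$n-3=\sum_{\text{blocks }\Gamma}(|V(\Gamma)|-3).\tag{14}$$
Every 4-connected subgraph lies in one block.

Represent each copy of $H$ by one embedding $\varphi$. The block containing $\varphi(\Pi)$ is the *sheet* of this copy. In the sheet, $\varphi$ maps inner faces of $\Pi$ to faces, so it preserves the degrees that inner vertices have in $\Pi$. Each decoration is a 4-connected triangulation. Its image is therefore an entire block, adjacent to the sheet across the corresponding face.

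Fix a sheet $\Gamma$, and consider only the $N\ge1$ copies with this sheet. Write $\varphi[x]$ for the image of cell $x$. We use this notation only for $\|x\|_\infty\le10L$.

**Lemma 10.** If $\varphi[x]$ and $\psi[y]$ share a face, then $\varphi(v+x)=\psi(v+y)$ for every vertex $v$ of every cell $z$ with $\|z\|_\infty\le10L$.

*Proof.* If a face lies in both images, away from their boundaries, then so does each adjacent face. All faces needed below are within $42\nu L$ edge crossings of the shared face, so we never reach the boundary of either patch.

By its degrees, the marker of $\varphi[x]$ is the $\psi$-image of the marker of some cell $y'$. Thus $\varphi(v+x)=\psi(v+y')$ on the three vertices of one face. This identity propagates across edges. Applied to the original shared face, it gives $y'=y$. ∎

In particular, two image cells coincide or share no face. Say that $\psi$ has *offset* $v$ from $\varphi$ if $\psi[0]=\varphi[v]$. By Lemma 10, offsets can be added and subtracted in the ranges used below.

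Offset zero forces agreement on all of $\Pi$, by the same propagation. The decorations then coincide too, so the copies are equal. An offset $g\in D$ is impossible, because the other block at $\psi(\Delta_g)=\varphi(\Delta_g+g)$ would be both an octahedron and an icosahedron. Consequently:

$$\text{every offset in }\Omega\text{ between distinct copies is allowed.}\tag{15}$$

Moreover, all decorations of these $N$ copies are attached at distinct faces of $\Gamma$. A common face would give an offset in $D\cup\{0\}$.

### 5.3 Recovering tiles

For $(i,j)\in\{-1,0,1\}^2\setminus\{0\}$, an *$(i,j)$-neighbour* of $\varphi$ is a copy at offset $(Li+e,j)$ with $|e|<a$. By (15), there is at most one. Call $\varphi$ *good* if it has all eight neighbours, and *bad* otherwise. Let $b$ be the number of bad copies on $\Gamma$.

Suppose that $\varphi$ is good. Each of its eight errors $e$ is uniquely of the form $a_{t'}-a_t$ with $t\ne t'$. By (15), the difference between any two errors also has this form.

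A sum of at most three powers of 4 determines its summands. Hence the ordered pairs $(t,t')$ belonging to any two errors agree in exactly one coordinate. Distinct ordered pairs with this property must all agree in the same coordinate.

We can therefore assign distinct tiles to these nine copies, and choose a sign $\epsilon\in\{1,-1\}$, so that the error from a copy with tile $t$ to a copy with tile $t'$ is $\epsilon(a_{t'}-a_t)$. Any three of the nine copies determine the sign and their own tiles.

Let $t(\varphi)$ be the tile assigned to $\varphi$ itself, and put $\lambda(\varphi)=\epsilon a_{t(\varphi)}$. For bad copies put $\lambda(\varphi)=0$.

If two good copies $\varphi,\psi$ are horizontal or vertical neighbours, their sets of nine copies share six members. Their signs and assignments therefore agree, and the error from $\varphi$ to $\psi$ is
$$\lambda(\psi)-\lambda(\varphi).\tag{16}$$

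Suppose that all copies within $2K$ neighbour steps of $\varphi$ are good. Steps to the right and upwards commute, so they define a $K\times K$ array of tiles. If the common sign is positive, this array has matching colours, by (15). If it is negative, the array with all positions negated has matching colours.

If the tiles do not tile the plane, compactness gives a $K$ for which no such array exists. Every copy is then within $2K$ steps of a bad copy. Since each copy has at most eight neighbours,
$$b\ge9^{-2K}N\qquad\text{if there is no tiling.}\tag{17}$$

### 5.4 The cost of a bad copy

Let $\operatorname{len}(\varphi)$ be the horizontal offset of the $(1,0)$-neighbour of $\varphi$, or $L-a$ if there is none. Say that $\varphi$ *owns* the cells $\varphi[(s,0)]$ with $0\le s<\operatorname{len}(\varphi)$. By (15), no cell has two owners.

Each good copy has exactly one left neighbour and one right neighbour. So the expressions (16) sum to zero over all pairs consisting of a copy and its right neighbour. For a pair containing a bad copy, (16) differs from the true error by at most $2a$. Hence at least $LN-4ab$ cells are owned.

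For each bad $\varphi$, choose a missing neighbour $(i,j)$, and consider the $L/3$ cells
$$\varphi[(Li+s,j)],\qquad L/3\le s<2L/3.$$
None is owned. Indeed, an owner would have offset $(Li+e,j)$ with $|e|<3L/4$, and by (15) it would be the missing neighbour.

A cell is obtained in this way from at most one bad copy for each $(i,j)$, again by (15). Thus there are at least $bL/24=5ab$ unowned cells. In total, $\Gamma$ contains at least $LN+ab$ cells, no two sharing a face. Since $\Gamma$ has $2|V(\Gamma)|-4$ faces,
$$|V(\Gamma)|-3\ge\nu(LN+ab)-1.\tag{18}$$

We also have $b\ge1$. Otherwise, all eight cells surrounding any owned cell would be owned. The owned cells would then tile the sphere by squares, with four at every corner, contrary to Euler's formula.

Finally, root the tree of blocks. All but at most one of the decorations on $\Gamma$ are children of $\Gamma$. These children contribute at least $12kN-9$ to (14). They are too small to be sheets, and each has only one parent. Summing over sheets and using (18), $b\ge1$ and $\nu a\ge11$, we obtain
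$$n-3\ge\sum_{\text{sheets}}\Big(\frac Nr+\nu ab-10\Big)\ge\sum_{\text{sheets}}\Big(\frac Nr+b\Big).$$
Thus $c_H\le r$ always. If there is no tiling, (17) gives
$$c_H\le\big(r^{-1}+9^{-2K}\big)^{-1}<r.$$
This proves Proposition 9 and Theorem 3. ∎
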